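\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\RZ}{\mathbf{P}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\KS}{\mathcal{K}}
\newcommand{\OS}{\mathcal{O}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\PL}{PL}
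\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\HH}{H}

\title[Pluriharmonic functions on non-archimedean spaces]{Piecewise linearity of pluriharmonic functions on non-archimedean analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that pluriharmonic functions on Berkovich spaces are piecewise linear, with no assumption on the space or on the base field.
This answers a question of Gubler and Rabinoff.
Over an algebraically closed, non-trivially valued field we then determine the germs of pluriharmonic functions at interior points.
Modulo real combinations of functions $\log|f|$, they correspond to numerically trivial $\R$-line bundles on the reduction of the germ.
Over such a field we also prove extension theorems of Riemann and Hartogs type on normal spaces.
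\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a complete non-archimedean field and let $X$ be a Berkovich analytic space over $k$.
When $X$ is a smooth curve, A.~Thuillier developed a potential theory on $X$ in which harmonic functions are piecewise linear by construction \cite{Thu}.
In higher dimension there are two candidates for the notion of a pluriharmonic function.
W.~Gubler, P.~Jell and J.~Rabinoff start from piecewise linear functions and impose a numerical condition on their residues \cite{GJR}.
Gubler and Rabinoff follow complex analysis instead, and call a continuous function \emph{pluriharmonic} if it is harmonic along every analytic curve \cite{GR}.

The second definition contains no finiteness condition.
Nevertheless, Gubler and Rabinoff show that the pluriharmonic functions on a quasi-compact space form a finite dimensional vector space.
They also show that these functions are piecewise linear under regularity assumptions on $X$, and they leave open whether this holds without such assumptions \cite[\S 1]{GR}.
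We prove that it does.

\begin{theointro}[Theorem \ref{main}] \label{ThmA}
Let $X$ be any $k$-analytic space and let $h\colon X\to\R$ be pluriharmonic.
Then $X$ has a $\mathrm G$-covering by affinoid domains $V$ such that
\begin{align*}
h|_V=c+\sum_{j=1}^s\lambda_j\log|g_j| \quad\text{with } c,\lambda_j\in\R \text{ and } g_j\in\OS(V)^\times .
\end{align*}
If $k$ is non-trivially valued and $X$ is strictly analytic, then the domains can be chosen strictly affinoid.
\end{theointro}

Here $X$ may be singular, non-good or non-strict, and it may have a boundary.
The valuation of $k$ may be trivial.
For good strictly analytic spaces over a non-trivially valued field, the theorem has the following consequences.
\begin{itemize}
\item
The two notions above coincide: the pluriharmonic functions of \cite{GR} are exactly the $\R$-harmonic functions of \cite{GJR} (Corollary \ref{comparison}).
\item
The pluriharmonic functions are exactly the weakly smooth solutions of $d'd''h=0$ (Corollary \ref{comparison}).
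\item
A pluriharmonic function that vanishes on a Zariski closed subset vanishes on a neighborhood of that subset (Lemma \ref{vanishing}).
\end{itemize}

On a complex manifold, a pluriharmonic function is locally of the form $\log|f|$.
So one may ask when the domains in Theorem \ref{ThmA} can be taken to be neighborhoods.
Write $\HS_X$ for the sheaf of pluriharmonic functions, and $\KS_X$ for the subsheaf of functions that are locally of the form $c+\sum\lambda_j\log|g_j|$.

\begin{theointro}[Theorem \ref{stalks}] \label{ThmB}
Let $K$ be algebraically closed and non-trivially valued, let $X$ be a $K$-analytic space without boundary, and let $x\in X$.
Then there is an exact sequence
\begin{align*}
0\to\KS_{X,x}\to\HS_{X,x}\to\varinjlim_Y\ \Pic^\tau(Y)\otimes_\Z\R\to0 .
\end{align*}
Here $Y$ runs over the normal projective $\Kt$-varieties whose function field is a subfield of $\widetilde{\sH}(x)$, and $\Pic^\tau$ is the group of numerically trivial line bundles.
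\end{theointro}

We deduce that $\HS_X=\KS_X$ for all spaces without boundary over a non-trivially valued field whose residue field is algebraic over a finite field, for example over $\Q_p$ or $\mathbb C_p$ (Corollary \ref{finite field}).

The tools used for Theorem \ref{ThmA} also remove singularities of pluriharmonic functions.

\begin{theointro}[Theorem \ref{extension}] \label{ThmC}
Let $K$ be as in Theorem \ref{ThmB} and let $X$ be a normal, good, strictly $K$-analytic space.
Let $Z\subset X$ be Zariski closed and nowhere dense, and let $h$ be pluriharmonic on $X\setminus Z$.
If $h$ is locally bounded near $Z$, or if $Z$ has codimension at least two, then $h$ extends uniquely to a pluriharmonic function on $X$.
\end{theointro}

\subsection{Relation with earlier work}

The closest result to Theorem \ref{ThmA} is \cite[Proposition 7.8]{GR}, which treats spaces with a strictly semistable model. We use it as an input.
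Together with M.~Temkin's altered local uniformization \cite{Tem17} it quickly gives the rig-smooth case, for which we claim no novelty.
The new cases are those of singular spaces, non-strict spaces and trivial valuations.
For functions already known to be piecewise linear, the two notions of pluriharmonicity were compared in \cite{GRpl, GR}.

For smooth curves, Theorem \ref{ThmB} is due to Thuillier \cite[Lemme 2.3.22]{Thu}.
In higher dimension the right hand map is the residue of A.~Chambert-Loir and A.~Ducros \cite{CLD}, in the form given in \cite[\S 6]{GJR}.
Its numerical triviality comes from \cite{GJR, GR} once Theorem \ref{ThmA} is known.
To prove surjectivity we use abelian varieties, which also serve as a source of harmonic functions in \cite{GJR}.
The torsion argument in Corollary \ref{finite field} is the one that Jell applies to curves in \cite[Corollary 4.3]{Jell}.

In the proof of Theorem \ref{ThmC} we descend a function along a proper map to a normal space.
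This device is classical in complex analysis. L.~Wu uses it for non-archimedean psh functions on projective varieties \cite{Wu}.

\subsection{Terminology in other papers}

The functions called $\R$-PL in \cite{GJR, GR} are called strictly piecewise linear here, because we also consider non-strict domains.
Rig-smooth spaces are called quasi-smooth in \cite{Duc18, Tem17}.

\subsection{Methods and outline}

By O.~Gabber's local uniformization theorem, a strictly affinoid space $X$ over an algebraically closed field is the image of a rig-smooth one, on which $h$ becomes piecewise linear.
The covering map need not be flat, so images of analytic domains need not be analytic domains.
We therefore argue by induction on the dimension.
The restriction of $h$ to the singular locus $Z$ is piecewise linear, and we extend its local expressions $\ell$ arbitrarily off $Z$.
The cover is used only to show that the identity $h=\ell$ spreads from $Z$ to a tube around $Z$.
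The complement of the tube is contained in finitely many rig-smooth domains.

Section \ref{sec prelim} collects the results that we quote and two lemmas on tubes.
Section \ref{sec PL} contains the proof of Theorem \ref{ThmA}.
In Section \ref{sec local} we obtain the residue from a short exact sequence of sheaves on a Riemann--Zariski space, and we prove Theorems \ref{ThmB} and \ref{ThmC}.

\section{Preliminaries} \label{sec prelim}

Analytic spaces are those of \cite{Ber93}.
The letter $k$ denotes an arbitrary complete non-archimedean field.
The letter $K$ denotes one that is algebraically closed and non-trivially valued, with valuation ring $K^\circ$ and residue field $\Kt$.
We write $\B^d$ for the closed unit polydisc.
Whenever we speak of strictly analytic spaces, the base field is non-trivially valued, and $\varpi$ is an element of it with $0<|\varpi|<1$.

\subsection{Pluriharmonic and piecewise linear functions}

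\begin{defn}[\cite{GR}]
Let $X$ be a $k$-analytic space.
A continuous function $h\colon X\to\R$ is \emph{pluriharmonic} if the following holds.
For every non-trivially valued complete extension $k'/k$ and every morphism $C\to X_{k'}$ from a smooth strictly $k'$-analytic curve, the pullback of $h$ to $C$ is harmonic in the sense of \cite{Thu}.
\end{defn}

This says that $h$ and $-h$ are classically psh in the sense of \cite{GR}.
Pluriharmonic functions form a sheaf $\HS_X$ of real vector spaces. They are stable under pullback and under extension of the base field.

\begin{defn}
A function on an analytic space $V$ is \emph{affine} if it equals $c+\sum_{j=1}^s\lambda_j\log|g_j|$ with $c,\lambda_j\in\R$ and $g_j\in\OS(V)^\times$.
We write $\KS_X\subset\HS_X$ for the sheaf of locally affine functions.
A function on $X$ is \emph{piecewise linear} (PL) if it is affine on each member of a $\mathrm G$-covering by affinoid domains.
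If $X$ is strictly analytic and the domains can be chosen strictly affinoid, the function is \emph{strictly PL}.
\end{defn}

\begin{thm}[Gubler--Rabinoff \cite{GR}] \label{GR}
Let $h$ be pluriharmonic on $X$.
\begin{enumerate}
\item If $X$ is compact, connected and without boundary, then $h$ is constant.
\item If $X$ is affinoid, then $|h|$ attains its maximum on the Shilov boundary.
\item If $X$ is good, quasi-compact and strictly analytic, and has a strictly semistable formal model, then $h$ is strictly PL.
\item If $X$ is good and strictly analytic, then a strictly PL function on $X$ is pluriharmonic if and only if it is $\R$-harmonic in the sense of \cite{GJR}.
\end{enumerate}
\end{thm}

Parts (1) and (2) follow from the local and the global maximum principle, and (3) is \cite[Proposition 7.8]{GR}.
Part (4) follows from the theorem that a strictly PL function is semipositive if and only if it is classically psh.
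We spell out its meaning in Remark \ref{rem residue}.

\subsection{Adic points and tubes}

Let $X=\sM(A)$ be strictly $k$-affinoid.
A \emph{strict domain} in $X$ is a finite union of strictly affinoid domains.
By the theorem of Gerritzen and Grauert, it is a finite union of strict rational domains.

We use the following facts from \cite[\S\S 3, 4]{Hub}.
The space $X^\ad=\Spa(A,A^\circ)$ is spectral.
The assignment $V\mapsto V^\ad$ is a bijection from strict domains to quasi-compact open subsets, compatible with finite unions, intersections and preimages.
We say that $V$ \emph{contains} $v$ if $v\in V^\ad$.
Every $v\in X^\ad$ has a unique generization $x$ of rank one, which is a point of $X$.
Then $v$ is a valuation on $\sH(x)$, and its value group $\Gamma_v$ is generated by the elements $v(a)$ with $a\in A$ and $a(x)\neq0$.

For $g_1,\dots,g_s\in A^\times$ put $\trop_g=(\log|g_1|,\dots,\log|g_s|)\colon X\to\R^s$.
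By \cite[Th\'eor\`eme 3.2]{Duc12} we have:
\begin{itemize}
\item[(T)] The set $\trop_g(X)$ is a finite union of polytopes, each defined by finitely many inequalities $\langle \nu,\cdot\rangle\le\log|c|$ with $\nu\in\Z^s$ and $c\in k^\times$.
\end{itemize}

Let $f_1,\dots,f_n\in A$ and let $Z=\sM(A/(f_1,\dots,f_n))$.
The \emph{tubes} around $Z$ are the domains
\begin{align*}
X_m=\{x\in X : |f_i(x)|\le|\varpi|^m \text{ for all } i\}.
\end{align*}
The first lemma is well known, see \cite{Kis}.

\begin{lem} \label{tube}
A strict domain $V$ that contains $Z$ contains $X_m$ for large $m$.
\end{lem}

\begin{proof}
A continuous valuation that lies in every $X_m^\ad$ vanishes on all $f_i$.
It therefore lies in $Z^\ad$, and hence in $V^\ad$.
So the constructible sets $X_m^\ad\setminus V^\ad$ decrease to the empty set.
The constructible topology is compact, so one of them is empty.
\end{proof}

\begin{lem} \label{vanishing}
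A strictly PL function $u$ on $X$ that vanishes on $Z$ vanishes on $X_m$ for large $m$.
\end{lem}

\begin{proof}
Finitely many strictly affinoid domains on which $u$ is affine cover $X$.
So we may assume that $u=c+\sum\lambda_j\log|g_j|$ on $X$.
By (T), applied to $Z$, the set $V=\trop_g^{-1}(\trop_g(Z))$ is a strict domain containing $Z$.
Since $u$ factors through $\trop_g$, it vanishes on $V$.
Now apply Lemma \ref{tube}.
\end{proof}

\subsection{Uniformization}

\begin{thm}[Temkin \cite{Tem17}] \label{Temkin}
For every compact rig-smooth strictly $K$-analytic space $X$ there is a surjective quasi-\'etale morphism $X'\to X$ such that $X'$ is compact and has a strictly semistable formal model.
\end{thm}

\begin{thm}[Gabber] \label{Gabber}
Let $S$ be an integral noetherian quasi-excellent scheme and let $Z\subsetneq S$ be closed.
Then there are
\begin{enumerate}
\item finitely many regular $S$-schemes $S_i$ of finite type, in each of which the preimage of $Z$ is the support of a strict normal crossings divisor, and
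\item a proper surjective morphism $Y\to S$ with $Y$ integral, and a finite open covering $(Y_j)$ of $Y$,
\end{enumerate}
such that each $Y_j\to S$ factors through some $S_i$.
\end{thm}

This is \cite[Exp.~VII, Th\'eor\`eme 1.1]{ILO}, combined with the standard form of coverings in the alteration topology \cite[Exp.~II, \S 3.2]{ILO}.

Affinoid algebras are excellent. So the theorem applies to $S=\Spec A$ when $X=\sM(A)$ is strictly $K$-affinoid and $A$ is a domain.
We use analytification relative to $A$ \cite[\S 2.6]{Ber93}.
The space $Y^\an$ is compact and maps onto $X$.
Every point of $S_i^\an$ has a strictly affinoid neighborhood.
Moreover $S_i^\an$ is regular, hence rig-smooth, since $K$ is algebraically closed.

\begin{cor} \label{cover}
Every strictly $K$-affinoid space $X$ is the image of a morphism from a rig-smooth strictly $K$-affinoid space.
\end{cor}

\begin{proof}
Passing to the reduced irreducible components, we may assume that $X=\sM(A)$ for a domain $A$.
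Apply Theorem \ref{Gabber} with $Z=\emptyset$.
Every point of $Y^\an$ has a neighborhood that maps over $X$ into a strictly affinoid domain of some $S_i^\an$.
Since $Y^\an$ is compact and maps onto $X$, the images of finitely many of these domains cover $X$.
Take their disjoint union.
\end{proof}

\section{Piecewise linearity} \label{sec PL}

\subsection{Descent of piecewise linearity}

\begin{lem} \label{etale descent}
Let $\varphi\colon Y\to X$ be a surjective quasi-\'etale morphism of strictly $k$-affinoid spaces and let $h\colon X\to\R$.
If $h\circ\varphi$ is strictly PL, then so is $h$.
\end{lem}

\begin{proof}
Let $w\in Y^\ad$ have image $v\in X^\ad$, and let $y$ and $x$ be their generizations of rank one.
Choose a strictly affinoid domain $W$ containing $w$ on which $h\circ\varphi=c+\sum\lambda_j\log|g_j|$.
The extension $\sH(y)/\sH(x)$ is finite, so $\Gamma_w/\Gamma_v$ is finite.
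Hence there are $N\ge1$ and $a_j,b_j\in\OS(X)$, not vanishing at $x$, such that $w(g_j)^N=v(a_j)/v(b_j)$.
For large $m$, the conditions
\begin{align*}
|a_j|\ge|\varpi|^m,\qquad |b_j|\ge|\varpi|^m,\qquad |b_jg_j^N|=|a_j|
\end{align*}
define a strictly affinoid domain $W_w\subset W$ that contains $w$.

Since $\varphi$ is flat, $\varphi(W_w)$ is a strict domain in $X$ by \cite[Corollary 5.11]{BL}; see also \cite[Theorem 9.2.1]{Duc18}.
The functions $a_j$ and $b_j$ are invertible on this domain, and there we have
\begin{align*}
h=c+\sum\frac{\lambda_j}{N}\log|a_j/b_j| .
\end{align*}
As $Y^\ad$ is quasi-compact, finitely many $W_w$ cover $Y$.
Their images cover $X$.
\end{proof}

Let $r=(r_1,\dots,r_n)$ be positive real numbers that are independent in $\R_{>0}/\sqrt{|k^\times|}$.
The completion $k_r$ of $k[T_1^{\pm1},\dots,T_n^{\pm1}]$ for the Gauss norm of polyradius $r$ is then a field.
For every $k$-affinoid space $X$ there is such an $r$ for which $k_r$ is non-trivially valued and $X_{k_r}$ is strictly $k_r$-affinoid \cite[\S 2.1]{Ber90}.

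\begin{lem} \label{field descent}
Let $X=\sM(A)$ be $k$-affinoid and let $h\colon X\to\R$.
\begin{enumerate}
\item Suppose that $X$ is strictly affinoid, and let $L$ be the completed algebraic closure of $k$.
If the pullback of $h$ to $X_L$ is strictly PL, then $h$ is strictly PL.
\item Suppose that $X_L$ is strictly affinoid for $L=k_r$.
If the pullback of $h$ to $X_L$ is strictly PL, then $h$ is PL.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A'=A\otimes_kk^{\mathrm{sep}}$ in case (1) and $A'=A[T_1^{\pm1},\dots,T_n^{\pm1}]$ in case (2).
This ring is dense in $\OS(X_L)$.
A rational domain does not change when its defining functions are slightly perturbed.
So $X_L$ is covered by finitely many domains
\begin{align*}
W=\{|F_1|,\dots,|F_e|\le|F_0|\}
\end{align*}
on which the pullback $h_L$ is affine, where the $F_i\in A'$ have no common zero.
The ring $A'[1/F_0]$ has dense image in $\OS(W)$, and two sufficiently close units have the same absolute value.
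Thus on $W$ we can write
\begin{align} \label{approx}
h_L=c+\sum\lambda_j\log|G_j|
\end{align}
with $G_j\in A'$ that have no zero on $W$.

In case (1), all these functions lie in $A\otimes_kl$ for one finite separable extension $l/k$.
Since $X_L\to X_l$ is surjective, the same data show that the pullback of $h$ to $X_l$ is strictly PL.
Apply Lemma \ref{etale descent} to the finite \'etale morphism $X_l\to X$ of $k$-analytic spaces.

In case (2), the projection $X_L\to X$ has a section $\sigma$, given by
\begin{align*}
\Big|\sum_\nu a_\nu T^\nu\Big|(\sigma(x))=\max_\nu|a_\nu(x)|r^\nu .
\end{align*}
We have $h=h_L\circ\sigma$, and the sets $\sigma^{-1}(W)$ cover $X$.
Write $F_i=\sum a_{i,\nu}T^\nu$.
The finitely many coefficients $a_{i,\nu}$ have no common zero, and $\sigma^{-1}(W)$ is the finite union of the rational domains
\begin{align*}
V_\mu=\{|a_{i,\nu}|r^\nu\le|a_{0,\mu}|r^\mu\text{ for all } i\ge0 \text{ and all } \nu\}.
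\end{align*}
For each $j$, the coefficients $b_{j,\nu}$ of $G_j$ have no common zero on $V_\mu$.
So $V_\mu$ is a finite union of rational domains on each of which, for every $j$, one fixed term $|b_{j,\nu}|r^\nu$ is maximal.
There $b_{j,\nu}$ is a unit and $\log|G_j|\circ\sigma=\log|b_{j,\nu}|+\log r^\nu$.
By \eqref{approx}, the function $h$ is affine on each of these domains.
\end{proof}

\subsection{Strictly affinoid spaces over algebraically closed fields}

\begin{lem} \label{smooth case}
A pluriharmonic function $h$ on a rig-smooth strictly $K$-affinoid space $X$ is strictly PL.
\end{lem}

\begin{proof}
Take $X'\to X$ as in Theorem \ref{Temkin}, and choose a finite affine open covering of the semistable model.
The disjoint union $Y$ of the generic fibers is strictly affinoid, and $Y\to X$ is surjective and quasi-\'etale.
The pullback of $h$ to $Y$ is strictly PL by Theorem \ref{GR} (3).
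We conclude by Lemma \ref{etale descent}.
\end{proof}

\begin{prop} \label{singular case}
A pluriharmonic function $h$ on any strictly $K$-affinoid space $X$ is strictly PL.
\end{prop}

\begin{proof}
We use induction on $\dim X$.
Rational domains and units lift along nilpotent thickenings, so we may assume that $X$ is reduced.
The locus $Z$ where $X$ is not rig-smooth is then Zariski closed and nowhere dense.
If $Z$ is empty, as happens in dimension zero, Lemma \ref{smooth case} applies.
Otherwise let $f_1,\dots,f_n$ generate the ideal of $Z$, and let $X_m$ be the associated tubes.

By induction, $Z$ is covered by finitely many strict rational domains $Z_\alpha$ on which $h$ is affine.
We first extend these affine expressions off $Z$.
Write $Z_\alpha=Z\cap\{|a_1|,\dots,|a_e|\le|a_0|\}$, where the $a_i\in\OS(X)$ have no common zero on $Z$.
For large $N$, the rational domain
\begin{align*}
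V_\alpha=\{|a_1|,\dots,|a_e|,|\varpi^N|\le|a_0|\}\subset X
\end{align*}
satisfies $V_\alpha\cap Z=Z_\alpha$.
The map $\OS(V_\alpha)\to\OS(Z_\alpha)$ is surjective.
So the units that occur in the expression of $h|_{Z_\alpha}$ lift to functions $g_j$ on $V_\alpha$.
Impose the further conditions $|g_j|\ge|\varpi|^{N'}$ with $N'$ large.
This does not change $V_\alpha\cap Z$, and it makes the $g_j$ invertible.
We obtain an affine function $\ell_\alpha$ on $V_\alpha$ that agrees with $h$ on $V_\alpha\cap Z$.

Next we show that this agreement spreads to a tube.
By Corollary \ref{cover} there is a surjective morphism $\varphi\colon Y\to V_\alpha$ with $Y$ rig-smooth and strictly affinoid.
The function $u=(h-\ell_\alpha)\circ\varphi$ is pluriharmonic, so it is strictly PL by Lemma \ref{smooth case}.
It vanishes on the common zero locus of the functions $\varphi^*f_i$.
By Lemma \ref{vanishing}, it vanishes on $\varphi^{-1}(X_m)$ for large $m$.
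Since $\varphi$ is surjective, we get
\begin{align*}
h=\ell_\alpha\quad\text{on } V_\alpha\cap X_m .
\end{align*}

Choose $m$ so large that this holds for all $\alpha$ and that $X_m\subset\bigcup V_\alpha$, which is possible by Lemma \ref{tube}.
Then $h$ is strictly PL on $X_m$.
The domains $\{|f_i|\ge|\varpi|^m\}$ do not meet $Z$, so $h$ is strictly PL on them by Lemma \ref{smooth case}.
Together with $X_m$ they cover $X$.
\end{proof}

\subsection{Arbitrary analytic spaces}

\begin{thm} \label{main}
Every pluriharmonic function on a $k$-analytic space $X$ is PL.
If $k$ is non-trivially valued and $X$ is strictly analytic, then it is strictly PL.
\end{thm}

\begin{proof}
The affinoid domains of $X$ form a $\mathrm G$-covering, and in the strict case so do the strictly affinoid ones.
We may therefore assume that $X$ is affinoid, respectively strictly affinoid.
The second statement follows from Proposition \ref{singular case} and Lemma \ref{field descent} (1).
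For the first, choose $r$ such that $X_{k_r}$ is strictly affinoid.
Apply the second statement over $k_r$, and then Lemma \ref{field descent} (2).
\end{proof}

\begin{cor} \label{comparison}
Let $X$ be a good strictly $k$-analytic space.
For $h\colon X\to\R$ the following are equivalent:
\begin{enumerate}
\item $h$ is pluriharmonic;
\item $h$ is $\R$-harmonic in the sense of \cite{GJR};
\item $h$ is weakly smooth in the sense of \cite{GJR}, and $d'd''h=0$.
\end{enumerate}
\end{cor}

\begin{proof}
An $\R$-harmonic function is strictly PL by definition.
So Theorems \ref{main} and \ref{GR} (4) show that (1) and (2) are equivalent.
The equivalence of (2) and (3) is proved in \cite{GJR}.
\end{proof}

\section{Local structure and extension} \label{sec local}

\subsection{Residues of piecewise linear functions}

Let $X$ be a $K$-analytic space without boundary.
Such a space is good and strictly analytic.
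Fix $x\in X$ and a strictly affinoid neighborhood $U$ of $x$, and put $F=\widetilde{\sH}(x)$.

Let $\RZ$ be the Riemann--Zariski space of $F/\Kt$.
As a ringed space it is the inverse limit of the normal projective $\Kt$-varieties $Y$ with $\Kt(Y)\subset F$.
Hence $\Pic(\RZ)=\varinjlim\Pic(Y)$.
Since $x$ is an interior point, composition of valuations identifies $\RZ$ with the set of points of $U^\ad$ whose rank one generization is $x$.
A strict domain $V\subset U$ is a neighborhood of $x$ if and only if $V^\ad\supset\RZ$; see \cite[\S 2]{Tem00}.

\begin{defn}
We put
\begin{align*}
S_x=\varinjlim_Y\ \Pic^\tau(Y)\otimes_\Z\R\ \subset\ \Pic(\RZ)\otimes_\Z\R .
\end{align*}
Strictly PL functions on strict domains define a sheaf on $U^\ad$.
We denote its restriction to $\RZ$ by $\PS$.
\end{defn}

The subset $\RZ$ of $U^\ad$ is quasi-compact and stable under generization.
So $\HH^0(\RZ,\PS)$ is the colimit of the sections over its quasi-compact open neighborhoods \cite[Tag 0A37]{Stacks}.
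In other words, it is the space $\PL_x$ of germs of strictly PL functions at $x$.

If $f,f'\in\OS_{X,x}^\times$ satisfy $|(f/f'-1)(x)|<1$, then $|f|=|f'|$ near $x$.
We can therefore define a map $(F^\times/\Kt^\times)\otimes\R\to\KS_{X,x}$ by $\tilde f\mapsto\log|f|$, where $f\in\OS_{X,x}$ is any lift of $\tilde f$.

\begin{prop} \label{sheaf sequence}
The sequence of sheaves on $\RZ$
\begin{align} \label{seq}
0\to(\OS_\RZ^\times/\Kt^\times)\otimes_\Z\R\to\underline{\KS_{X,x}}\to\PS\to0,
\end{align}
whose middle term is a constant sheaf, is exact.
\end{prop}

\begin{proof}
Let $v\in\RZ$, with valuation ring $\OS_v\subset F$, and put
\begin{align*}
G=\sH(x)^\times/K^\times(1+\sH(x)^{\circ\circ}).
\end{align*}
The image of $\OS_{X,x}$ is dense in $\sH(x)$, so every class in $G$ is represented by some $f\in\OS_{X,x}^\times$.
Sending it to $\log|f|$ gives maps
\begin{align*}
G\otimes\R\to\KS_{X,x}/\R\to\PS_v/\R .
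\end{align*}
The first is surjective by definition.
For the second, let $g$ be a unit on a strict domain containing $v$, and choose $f\in\OS_{X,x}^\times$ with $|(f/g-1)(x)|<1$.
Then $|f|=|g|$ on a smaller strict domain containing $v$.
So the second map is surjective too.

The quotient of $G$ by its subgroup $\OS_v^\times/\Kt^\times$ is $\Gamma_v/|K^\times|$.
If $v(f)=1$, then $v$ lies in the domain $\{|f|=1\}$, and so $\log|f|$ is zero in $\PS_v$.
We obtain a surjection
\begin{align} \label{stalk}
(\Gamma_v/|K^\times|)\otimes\R\to\PS_v/\R ,
\end{align}
and we claim that it is injective.
Let $f_1,\dots,f_s\in\OS_{X,x}^\times$ have $\Z$-linearly independent images in $\Gamma_v/|K^\times|$.
Suppose that a non-trivial real combination of the $\log|f_j|$ is constant on a strictly affinoid domain $V$ containing $v$.
Then $\trop_f(V)$ has empty interior.
By (T), it lies in finitely many hyperplanes $\langle \nu,\cdot\rangle=\log|c|$ with $0\neq \nu\in\Z^s$ and $c\in K^\times$.
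So $V$ is covered by finitely many strict domains $\{|f^\nu|=|c|\}$.
One of them contains $v$, which contradicts the independence.
This proves the claim, and with it the exactness of \eqref{seq} in the middle and on the right.

Finally, suppose that $\xi=\sum\tilde f_j\otimes\lambda_j\in(F^\times/\Kt^\times)\otimes\R$ maps to zero in $\KS_{X,x}$.
By the injectivity of \eqref{stalk}, the element $\xi$ has value zero for every $v\in\RZ$.
Let $Y$ be a normal projective model of the field generated over $\Kt$ by the $\tilde f_j$.
Its divisorial valuations extend to $F$, so the $\R$-divisor of $\xi$ on $Y$ is zero.
The group $\Kt(Y)^\times/\Kt^\times$ embeds into the group of Weil divisors, and hence $\xi=0$.
\end{proof}

\begin{cor} \label{residue}
There is an exact sequence
\begin{align*}
0\to\KS_{X,x}\to\PL_x\xrightarrow{\ \res_x\ }\Pic(\RZ)\otimes_\Z\R\to0 .
\end{align*}
\end{cor}

\begin{proof}
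The space $\RZ$ is irreducible, so constant sheaves on it are flasque.
It is spectral, so its cohomology commutes with filtered colimits, and hence with $\otimes_\Z\R$.
Thus $\HH^1$ of the first term of \eqref{seq} is $\Pic(\RZ)\otimes\R$, and $\HH^1$ of the second term is zero.
Now take the long exact cohomology sequence.
\end{proof}

\begin{rem} \label{rem residue}
Suppose that $h=\log|g_i|$ on strict domains $V_i\ni x$ that cover a neighborhood of $x$.
Up to sign, $\res_x(h)$ is then the class of the cocycle formed by the reductions of the elements $(g_i/g_j)(x)$.
So $\res_x$ is, up to sign, the residue of \cite{CLD} and \cite[\S 6]{GJR}.
A strictly PL function is $\R$-harmonic if and only if all its residues are numerically trivial \cite[\S 7]{GJR}.
For our $X$, Theorem \ref{GR} (4) therefore says that a strictly PL function $h$ is pluriharmonic if and only if $\res_y(h)\in S_y$ for all $y\in X$.
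\end{rem}

\subsection{The stalks of $\HS_X/\KS_X$}

\begin{thm} \label{stalks}
Let $X$ be a $K$-analytic space without boundary and let $x\in X$.
Then the sequence
\begin{align*}
0\to\KS_{X,x}\to\HS_{X,x}\xrightarrow{\ \res_x\ }S_x\to0
\end{align*}
is exact.
\end{thm}

\begin{proof}
By Theorem \ref{main} we have $\HS_{X,x}\subset\PL_x$.
By Remark \ref{rem residue} the residue maps $\HS_{X,x}$ to $S_x$, and by Corollary \ref{residue} its kernel is $\KS_{X,x}$.
It remains to show that a non-zero multiple of any given $L\in\Pic^\tau(Y)$ is the residue of a pluriharmonic germ.

After passing to a multiple, we may assume that $L\in\Pic^0(Y)$.
As $Y$ is normal and projective, $L$ is then pulled back from $\Pic^0$ of its Albanese variety.
The Albanese variety admits an isogeny to a principally polarized abelian variety $B$, and an isogeny induces a surjection on $\Pic^0$.
So $L=\alpha^*M$ for a morphism $\alpha\colon Y\to B$ and some $M\in\Pic^0(B)$.

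The ring $K^\circ$ is henselian.
The moduli scheme of principally polarized abelian varieties with level $N$ structure is smooth over $\Z[1/N]$ for $N\ge3$, and we may take $N$ invertible in $\Kt$.
Hence $B$ lifts to an abelian scheme $\mathcal B$ over $K^\circ$.
The dual abelian scheme is smooth, so $M$ lifts to a line bundle $\mathcal M$ on $\mathcal B$.

Let $\eta\in B(F)$ be the composite $\Spec F\to Y\to B$.
The local ring $\OS_{X,x}$ is henselian, and its residue field $\kappa(x)$ is a henselian valued field with residue field $F$ \cite[Theorems 2.1.5 and 2.3.3]{Ber93}.
Since $\mathcal B$ is smooth, $\eta$ lifts to a point of $\mathcal B(\kappa(x)^\circ)$.
The resulting point of $\mathcal B_K(\kappa(x))$ lifts to $\mathcal B_K(\OS_{X,x})$.
After shrinking $U$ we thus have a morphism $\psi\colon U\to\mathcal B_K^\an$ whose value at $x$, viewed in $\mathcal B(\sH(x)^\circ)$, reduces to $\eta$.

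Shrink $U$ further, so that $\psi^*\mathcal M$ has a nowhere vanishing section $s$.
Cover $\mathcal B$ by finitely many affine open subsets $\mathcal U_i$ on which $\mathcal M$ has a generator $s_i$.
The points of $U$ whose image reduces into $\mathcal U_i$ form a strict domain $V_i$, and these domains cover $U$.
Since $|\psi^*(s_i/s_j)|=1$ on $V_i\cap V_j$, the formulas
\begin{align*}
h=\log|s/\psi^*s_i|\quad\text{on } V_i
\end{align*}
define a strictly PL function $h$ on $U$.

Let $y$ be an interior point of $U$.
The reduction of $\psi(y)$ is an $\widetilde{\sH}(y)$-point of $B$, and it defines a map from the Riemann--Zariski space at $y$ to $B$.
By Remark \ref{rem residue}, $\res_y(h)$ is up to sign the pullback of $M$ along this map.
It lies in $S_y$, because $M$ is numerically trivial.
So $h$ is pluriharmonic near $x$, and $\res_x(h)=\pm L$.
\end{proof}

\begin{cor} \label{finite field}
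Suppose that $k$ is non-trivially valued and that its residue field is algebraic over a finite field.
Then $\HS_X=\KS_X$ for every $k$-analytic space $X$ without boundary.
\end{cor}

\begin{proof}
Let $K$ be the completed algebraic closure of $k$.
For a normal projective $\Kt$-variety $Y$, the subgroup $\Pic^0(Y)$ has finite index in $\Pic^\tau(Y)$.
It is the group of points of an abelian variety over $\Kt=\overline{\mathbb F}_p$, so it is torsion.
Theorem \ref{stalks} therefore gives the claim for $X_K$.

Let $h$ be pluriharmonic on a strictly affinoid neighborhood $U$ of $x\in X$, and let $x'\in U_K$ lie over $x$.
Near $x'$ the pullback of $h$ equals $c+\sum\lambda_j\log|f_j|$.
By approximation, we may take $f_j\in\OS(U_l)$ for a finite separable extension $l/k$.
The topological space $U_K$ is the inverse limit of the spaces $U_l$.
So, after enlarging $l$, the identity holds near the image $x_l\in U_l$ of $x'$.
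Take a sufficiently small connected affinoid neighborhood $V$ of $x$.
Then the identity holds on the connected component $V'$ of $V_l$ that contains $x_l$.
The morphism $V'\to V$ is finite \'etale, say of degree $n$.
Summing over its fibers with multiplicities gives
\begin{align*}
h=c+\sum\frac{\lambda_j}{n}\log|\mathrm N_{V'/V}(f_j)|\quad\text{on } V. \qquad\qedhere
\end{align*}
\end{proof}

\subsection{Extension across Zariski closed subsets}

A nowhere dense Zariski closed subset has dense complement.
Continuous extensions across it are therefore unique, and their existence is a local question.

\begin{lem} \label{snc}
Let $W$ be a good rig-smooth strictly $K$-analytic space and let $D\subset W$ be a strict normal crossings divisor.
Every bounded pluriharmonic function $h$ on $W\setminus D$ extends to a pluriharmonic function on $W$.
\end{lem}

\begin{proof}
Consider a point that lies on exactly $r$ components of $D$.
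Choose an affinoid neighborhood with \'etale coordinates of which the first $r$ define these components.
By Kiehl's tubular neighborhood theorem \cite[Theorem 1.18]{Kie}, the point has a neighborhood $S\times\B^r$ in which $D=\{t_1\cdots t_r=0\}$.

A bounded pluriharmonic function on $\B^1\setminus\{0\}$, over any complete extension of $K$, is constant.
To see this, we may assume that the field is algebraically closed.
On the punctured open disc the function equals $c+\lambda\log|t|$, and $\lambda=0$ by boundedness.
It is constant on each of the other open residue discs.
All these constants agree, by continuity at the Gauss point.

Applying this to one coordinate at a time, we see that $h$ is constant on the fibers of the projection to $S$.
The pullback of $h|_{S\times\{(1,\dots,1)\}}$ to $S\times\B^r$ is the required extension.
\end{proof}

\begin{lem} \label{bounded}
Let $X$ be a strictly $K$-affinoid space of pure dimension $d$, and let $Z\subset X$ be Zariski closed of dimension at most $d-2$.
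Every pluriharmonic function $h$ on $X\setminus Z$ is bounded.
\end{lem}

\begin{proof}
Choose a finite surjective morphism $\pi\colon X\to\B^d$ and put $Z'=\pi(Z)$.
The preimage $\Sigma$ of the Gauss point is finite and disjoint from $Z$.
We show that $|h(x)|\le\max_\Sigma|h|$ whenever $\pi(x)\notin Z'$.
This suffices, since such points $x$ are dense.

Let $a\in\B^d(\sH(x))$ be the point given by $\pi(x)$.
Let $L$ be the completed residue field of the Gauss point of $\B^d_{\sH(x)}$, and let $T\in\B^d(L)$ be the tautological point.
The morphism
\begin{align*}
\iota\colon\B^1_L\to\B^d_L,\qquad t\mapsto a+tT
\end{align*}
is a closed immersion whose image is cut out by $d-1$ linear equations.
This image does not meet $Z'_L$.
Indeed, we have $a\notin Z'$, so a point of intersection would have $t\neq0$.
The Gauss point would then lie in the image of the morphism $(z,t)\mapsto(z-a)/t$ on $Z'_{\sH(x)}\times\mathbb G_m^\an$.
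This is impossible: the source has dimension at most $d-1$, while $\widetilde L$ has transcendence degree $d$ over $\widetilde{\sH}(x)$.

Let $C\subset X_L$ be the preimage of $\iota(\B^1_L)$.
It is affinoid, finite over $\B^1_L$, and of pure dimension one.
Its image in $X$ contains $x$ and avoids $Z$.
The Shilov boundary of $C$ lies over the Gauss point of $\B^1_L$, which maps to the Gauss point of $\B^d$.
So this boundary maps into $\Sigma$, and Theorem \ref{GR} (2) gives the bound.
\end{proof}

\begin{thm} \label{extension}
Let $X$ be a normal, good, strictly $K$-analytic space, let $Z\subset X$ be Zariski closed and nowhere dense, and let $h\in\HS_X(X\setminus Z)$.
If $h$ is locally bounded near $Z$, or if $Z$ has codimension at least two, then $h$ extends uniquely to an element of $\HS_X(X)$.
\end{thm}

\begin{proof}
We may assume that $X=\sM(A)$ for a normal strictly affinoid domain $A$.
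By compactness in the first case, and by Lemma \ref{bounded} in the second, $h$ is bounded.
Apply Theorem \ref{Gabber} to $\Spec A$ and $Z$.
By Lemma \ref{snc}, the pullback of $h$ extends to a pluriharmonic function on each $S_i^\an$, and hence on each $Y_j^\an$.
The preimage of $Z$ is nowhere dense in $Y^\an$.
So these extensions glue to a pluriharmonic function $h'$ on $Y^\an$.

Let $p\colon Y^\an\to X$ be the projection and let $z\in Z$.
The fiber $p^{-1}(z)$ is the analytification of a proper $\sH(z)$-scheme.
By Theorem \ref{GR} (1), $h'$ takes only finitely many values $c_1,\dots,c_n$ on it.
Choose pairwise disjoint open intervals $I_\nu\ni c_\nu$.
Since $p$ is a closed map, $z$ has a connected open neighborhood $U$ with $h'(p^{-1}(U))\subset\bigcup I_\nu$.
By density, $h(U\setminus Z)$ meets every $I_\nu$.
But $U\setminus Z$ is connected, because on a normal space bounded analytic functions, and in particular idempotents, extend across $Z$ \cite[Proposition 3.3.14]{Ber90}.
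Hence $n=1$.
It follows that $h'=\bar h\circ p$ for a function $\bar h$ on $X$ that extends $h$.
This function is continuous, since $p$ is a closed surjection.

It remains to test $\bar h$ on curves.
Let $C$ be a connected strictly affinoid domain in a smooth curve over an extension of $K$, with a morphism to $X$, and let $u$ be the pullback of $\bar h$.
By Thuillier's solution of the Dirichlet problem \cite[\S 2]{Thu}, there is a harmonic function $u_0$ on $C$ that agrees with $u$ on the Shilov boundary.
We have to show that $u=u_0$.

Take a closed point of the generic fiber of $Y\otimes_A\OS(C)\to\Spec\OS(C)$.
Its closure is proper, flat and generically finite over the Dedekind domain $\OS(C)$, and so it is finite.
It defines an irreducible affinoid curve $C'$, finite and surjective over $C$, such that $C'\to X$ factors through $Y^\an$.
The pullback of $u-u_0$ to $C'$ is therefore pluriharmonic.
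It vanishes on the Shilov boundary of $C'$, which lies over that of $C$.
By Theorem \ref{GR} (2) it is zero, and so $u=u_0$.
\end{proof}

\end{document}
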